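\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\del}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sh}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Random beta-transformations with ergodic noise]{Invariant densities for random dynamical systems of beta-transformations with arbitrary ergodic noise}
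\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random compositions of the maps $T_\be(x)=\be x$ (mod $1$) whose slopes form an arbitrary positive stationary ergodic sequence. Without any bound or integrability condition on the slopes, we decide when an absolutely continuous invariant probability measure exists, and we give every invariant density explicitly. In the expanding case the density is a series of Parry type. Its coefficients are given by an explicit series, which converges at an exponential rate bounded below in terms of the Lyapunov exponent $\la$ alone. We show that the best such rate is asymptotic to $(2\la/\log(1/\la))^{3/2}$ as $\la\to0$, and equals $\la-\log\frac{1+\sqrt5}{2}+o(1)$ as $\la\to\infty$. As an application, we find the exact range of validity of Suzuki's formula for i.i.d.\ slopes.
\end{abstract}
\maketitle

\section{Introduction}
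The invariant density of a piecewise expanding interval map is usually obtained as a fixed point of its Perron--Frobenius operator by a compactness argument, which says little about its shape. The beta-transformation $T_\be(x)=\be x$ (mod $1$), $\be>1$, is a classical exception. R\'enyi \cite{Re} proved that it has a unique invariant density. Gel'fond \cite{Ge} and Parry \cite{Pa} showed that this density is proportional to $\sum_{n\geq0}\be^{-n}\1_{[0,T_\be^n(1)]}$.

For random compositions which expand on average, the existence of invariant densities and the exponential decay of correlations are known under integrability and covering conditions, by the work of Buzzi \cite{Bu1,Bu2} and of Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGV}. Conze and Raugi \cite{Co-Ra} treated non-random sequences of beta-transformations. Explicit formulas have required more restrictive assumptions. Kalle and Maggioni \cite{Ka-Ma} obtained them for Bernoulli choices among countably many piecewise linear maps, and Charlier, Cisternino and Dajani \cite{CCD} for periodic sequences of slopes.

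The work closest to ours is that of Suzuki \cite{Su}. For i.i.d.\ slopes with $\E[1/\be]<1$, he showed that the expectation of Parry's series is proportional to the stationary density \cite[Theorem 3.1]{Su}. For invertible ergodic noise he introduced a series of Parry type with an unknown random coefficient $c$, which is to solve a linear equation $(I+S)c=1$. He solved it when $\operatorname{ess\,inf}\be>2$, and when all slopes are close to one non-simple number \cite[Theorems 5.1 and 5.6]{Su}.

Here we remove all of these assumptions. First, for any ergodic noise and any measurable $\be>0$, we determine all absolutely continuous invariant probability measures (Theorem \ref{Thm A} and Corollary \ref{noninv}). Apart from a degenerate case, which we also describe, such a measure exists if and only if the backward products of the slopes tend to infinity. Its density is then Suzuki's series, and $c$ is an explicit series in the random orbits of $1$.

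Second, we find how fast the series for $c$ converges in the worst case (Theorem \ref{Thm B}). Over all systems with Lyapunov exponent at least $t$, the infimum $\Gamma(t)$ of the exponential rates is positive and satisfies
\[\Gamma(t)\sim\Bigl(\frac{2t}{\log(1/t)}\Bigr)^{3/2}\quad(t\to0),\qquad
\Gamma(t)=t-\log\frac{1+\sqrt5}{2}+o(1)\quad(t\to\infty).\]
We do not determine $\Gamma(t)$ exactly for fixed $t$.

Finally, we return to i.i.d.\ slopes (Theorem \ref{Thm C}). Suzuki's formula gives the stationary density whenever there is one, and his hypothesis $\E[1/\be]<1$ is precisely the condition for this density to be bounded. His linear response formula extends, in $L^1$, to the whole expanding range (Corollary \ref{response}).

Our starting point is the action of the Perron--Frobenius operator on indicator functions, as in \cite{Pa,Su}. We couple non-increasing densities block by block while controlling their heights. This general scheme is used by Cui and Lepp\"anen \cite{Cu-Le} for i.i.d.\ convex maps, following Stenlund and Sulku \cite{St-Su}. The sharp rate comes from our estimates for a single block (Lemmas \ref{block1} and \ref{block2}). For a constant slope, the role of the golden ratio was discovered by Solomyak \cite{So} and by Flatto, Lagarias and Poonen \cite{FLP}.

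Section 2 fixes the setting and collects basic facts. The formula for the densities is proved in Section 3, and its rate of convergence is studied in Section 4. Section 5 treats i.i.d.\ slopes.

\section{Preliminaries}
We define the random dynamics in subsection 2.1 and divide it into three cases in subsection 2.2. Subsection 2.3 describes how Perron--Frobenius operators act on step functions.

\subsection{Random dynamics of beta-transformations}
For $\al>0$ and $x\in[0,1]$ put $T_\al(x)=\al x-[\al x]$, where $[\,\cdot\,]$ is the integer part. Let $\sh$ be an ergodic measure preserving map of a Lebesgue space $(\Om,\mathcal F,\mP)$. We take $\sh$ invertible, except in Corollary \ref{noninv} and Section 5. Let $\be:\Om\to(0,\infty)$ be any measurable function, and set
\begin{gather*}
R(\om,x)=(\sh\om,T_{\be(\om)}(x)),\qquad
\tau_\om^n=T_{\be(\sh^{n-1}\om)}\circ\dots\circ T_{\be(\om)},\\
\be_\om^{(n)}=\prod_{i=0}^{n-1}\be(\sh^i\om),\qquad \Pi_n(\om)=\be^{(n)}_{\sh^{-n}\om}.
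\end{gather*}
Write $l$ for the Lebesgue measure. An \emph{acip} is an $R$-invariant probability measure absolutely continuous with respect to $\mP\times l$. By ergodicity, its marginal on $\Om$ is $\mP$.

\subsection{Backward products of the slopes}
Define
\[b(\om)=\inf_{n\geq0}\Pi_n(\om)\in[0,1],\qquad \tilde\be=\max\{1,\be b\},\qquad \la=\int_\Om\log\tilde\be\,d\mP\in[0,\infty].\]
We call the system \emph{expanding} if $\Pi_n\to\infty$ a.e., and then we call $\la$ its \emph{Lyapunov exponent}. Part (3) below justifies this name.

\begin{lemma}\label{cases}
(1) Exactly one of the following holds:
\begin{itemize}
\item[(I)] $b=0$ a.e.;
\item[(II)] $b>0$ and $\be=(b\circ\sh)/b$ a.e.;
\item[(III)] the system is expanding.
\end{itemize}

(2) In case (III) we have $\la>0$, and almost everywhere
\[\liminf_{n\to\infty}\frac1n\log\Pi_n(\om)\geq\la,\qquad\limsup_{n\to\infty}\frac1n\log\be_\om^{(n)}\geq\la.\]

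(3) Suppose that $\int\log\be\,d\mP$ exists in $[-\infty,\infty]$. Then (III) holds if and only if this integral is positive, in which case it equals $\la$.
\end{lemma}

\begin{proof}
From $\Pi_{n+1}\circ\sh=\be\,\Pi_n$ we get $b\circ\sh=\min\{1,\be b\}$. Hence $\{b=0\}$ is invariant. If it has full measure, then (I) holds and (II), (III) fail. Otherwise $b>0$ a.e., and $\be b=\tilde\be\cdot(b\circ\sh)$ gives
\begin{equation}\label{cob}
\be_\om^{(n)}=\tilde\be_\om^{(n)}\,b(\sh^n\om)/b(\om).
\end{equation}
Thus (II) is equivalent to $\la=0$. In that case $\Pi_n(\om)=b(\om)/b(\sh^{-n}\om)$, which does not tend to infinity, by recurrence. If $\la>0$, then $\Pi_n(\om)\geq b(\om)\tilde\be^{(n)}_{\sh^{-n}\om}$. Birkhoff's theorem for $\sh^{-1}$ then gives (III) and the first inequality in (2).

By \eqref{cob}, $n^{-1}\log\be_\om^{(n)}\to\la$ along the visits of $\sh^n\om$ to a set $\{b>\ep\}$ of positive measure. This gives the second inequality. It also shows that in case (III) the integral in (3) equals $\la$. Conversely, a positive integral implies (III) by Birkhoff's theorem for $\sh^{-1}$.
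\end{proof}

\subsection{Perron--Frobenius operators on step functions}
Functions are defined on $(0,1]$ and extended by zero to $(1,\infty)$. The Perron--Frobenius operator of $T_\al$ is
\begin{equation}\label{PF}
\cL_\al f(x)=\frac1\al\sum_{j\geq0}f\Bigl(\frac{x+j}{\al}\Bigr),\qquad x\in(0,1].
\end{equation}
It preserves integrals and does not increase the $L^1$ norm. Put $\cL_\om^n=\cL_{\be(\sh^{n-1}\om)}\cdots\cL_{\be(\om)}$. A measurable family of probability densities $\vp_\om$ defines an acip if $\cL_{\be(\om)}\vp_\om=\vp_{\sh\om}$ a.e. Counting the terms in \eqref{PF} gives, as in \cite[Lemma 2.3]{Su},
\begin{equation}\label{key}
\cL_\al\1_{(0,a]}=\frac{[\al a]}{\al}\1_{(0,1]}+\frac1\al\1_{(0,T_\al(a)]}
\end{equation}
at every point of $(0,1]$.

Let $u_a=a^{-1}\1_{(0,a]}$ for $0<a\leq1$. Let $\cS$ be the real linear span of the $u_a$, and let $\cC$ be the cone of their combinations with non-negative coefficients. Elements of $\cC$ are non-negative and non-increasing. Define a linear operator $\cK_\al$ on $\cS$ by $\cK_\al\1_{(0,a]}=\al^{-1}\1_{(0,T_\al(a)]}$. Both $\cL_\al$ and $\cK_\al$ preserve $\cC$. Since $T_\al(a)<1$, we have
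\begin{equation}\label{split}
\cL_\al f=\cK_\al f+(\cL_\al f)(1)\,u_1\qquad(f\in\cS).
\end{equation}

Each $f\in\cS$ is uniquely a finite sum $\sum_a\nu(a)u_a$, and $f(1)=\nu(1)$. We put
\[f^\pm=\sum_a\max\{\pm\nu(a),0\}\,u_a\in\cC.\]
These are not the pointwise positive and negative parts of $f$. Note that $f^+(1)f^-(1)=0$. Moreover, if $f=h-h'$ with $h,h'\in\cC$, then $h-f^+=h'-f^-\in\cC$. On $\cS_0=\{f\in\cS:\int f\,dl=0\}$ we define the \emph{mass} and the \emph{height} by
\[m(f)=\int f^+dl=\int f^-dl,\qquad v(f)=\max\{\sup f^+,\sup f^-\}.\]
Then $|f(1)|\leq m(f)$ and $\|f\|_1\leq2m(f)$. Also
\begin{equation}\label{cancel}
(\cL_\al f)^\pm=\cL_\al(f^\pm)-g,\quad\text{where } g\in\cC\text{ and }\int g\,dl=m(f)-m(\cL_\al f).
\end{equation}
In particular $\cL_\al$ does not increase the mass.

A \emph{block} is a sequence $\al_1,\dots,\al_N\in[1,2]$. Given a block, we write
\[B_k=\al_1\cdots\al_k,\qquad f_k=\cL_{\al_k}\cdots\cL_{\al_1}f,\qquad f_k^\pm=(f_k)^\pm,\]
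with $B_0=1$ and $f_0=f$. We let $N'$ be the number of $i$ with $\al_i\neq2$.

\begin{lemma}\label{height}
Let $h\in\cC$, $f\in\cS_0$, $0\leq k\leq k'\leq N$ and $x=B_k/B_{k'}$. Then $xh_k(x)\leq h_{k'}(1)$, and
\[\sup h_k\leq\frac{\sup h}{B_k}+(N'+2)\int h\,dl,\qquad v(f_k)\leq\frac{v(f)}{B_k}+(N'+2)m(f).\]
\end{lemma}

\begin{proof}
The first inequality follows by keeping only the term $j=0$ of \eqref{PF} at each step. By \eqref{key}, $\sup\cL_\al h\leq\al^{-1}\sup h+\int h\,dl$. So for the second it suffices to show that $\sum_{i=1}^kB_i/B_k\leq N'+2$. Every term is at most $1$. Each term with $\al_i=2$ is at least twice all earlier terms, so these terms add up to at most $2$. The third inequality follows from the second and \eqref{cancel}.
\end{proof}

\section{Invariant densities for arbitrary ergodic noise}
In this section we find all acips. Put $e_0=1$ and, for $N\geq1$,
\begin{equation}\label{eN}
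e_N(\om)=\frac{1}{\Pi_N(\om)}\sum_{k=1}^N(-1)^k\sum_{0=n_0<n_1<\dots<n_k=N}\ \prod_{j=1}^k\tau^{\,n_j-n_{j-1}}_{\sh^{-n_j}\om}(1).
\end{equation}
Sorting the terms by the value of $n_1$, we see that this is equivalent to the recursion
\begin{equation}\label{rec}
e_N(\om)=-\sum_{n=1}^N\frac{\tau^n_{\sh^{-n}\om}(1)}{\Pi_n(\om)}\,e_{N-n}(\sh^{-n}\om).
\end{equation}

\begin{theorem}\label{Thm A}
Let $\sh$ be invertible and ergodic, and let $\be:\Om\to(0,\infty)$ be measurable.

(1) In case (I) there is no acip.

(2) In case (II) the densities of the acips are exactly the functions $g(x/b(\om))/b(\om)$, where $g$ is a probability density on $(0,1]$.

(3) In case (III), and in particular if $\int\log\be\,d\mP>0$, there is exactly one acip. The series
\[c(\om)=\sum_{N=0}^\infty e_N(\om)\]
converges absolutely a.e., its sum lies in $[0,1]$, and the density of the acip is
\[\vp(\om,x)=\sum_{n=0}^\infty\frac{c(\sh^{-n}\om)}{\Pi_n(\om)}\,\1_{(0,\tau^n_{\sh^{-n}\om}(1)]}(x).\]
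For a.e.\ $\om$, the function $\vp(\om,\cdot)$ is positive exactly on $(0,b(\om)]$.

(4) In all cases, for every $\om$, every $N\geq0$ and every real $r\geq10$,
\[|e_N(\om)|\leq2\exp\Bigl(\frac{3N}{r^3}-\frac{\log\Pi_N(\om)}{64\,r\log r}\Bigr).\]
\end{theorem}

The proof rests on two deterministic lemmas. Let $A\geq10$, $K\geq14$, $0<\del\leq1/2$ and $\kappa\geq0$. We call $(A,K,\del,\kappa)$ \emph{admissible} if, for every block and every $f\in\cS_0$, the conditions
\begin{equation}\label{hyp}
A\leq B_N<2A,\qquad m(f)\leq1,\qquad v(f)+N'+2\leq K
\end{equation}
imply $m(f_N)\leq1-\del+\kappa N'$.

\begin{lemma}\label{block1}
For $r\geq10$ the quadruple $(r^3,r^2/5,1/(8r),0)$ is admissible.
\end{lemma}

\begin{proof}
Assume \eqref{hyp}. The two functions $f^\pm+(1-m(f))u_1$ are probability densities in $\cC$ whose difference is $f$. Let $h$ be either of them. By Lemma \ref{height}, $\sup h_k\leq r^2/5+1\leq r^2/4$ for all $k$.

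For $1\leq t\leq r^3$ let $k(t)$ be the least $k$ with $B_k\geq t$, so that $t\leq B_{k(t)}<2t$. The function $\Psi(t)=B_{k(t)}h_{k(t)}(1)$ is non-decreasing by Lemma \ref{height}. For $t\in[r,r^3]$ it follows that
\begin{equation}\label{H1}
H(t):=\int_{t/r}^t\frac{\Psi(s)}{s^2}\,ds\leq\frac{r\Psi(t)}{t}\leq2r\,h_{k(t)}(1).
\end{equation}
Now let $t\in[r,r^2]$ and $k=k(t/r)$. The interval $[B_k,r^2B_k/2]$ lies in $[t/r,rt]$. For $s$ in this interval, Lemma \ref{height} gives $\Psi(s)\geq B_kh_k(B_k/B_{k(s)})\geq B_kh_k(B_k/s)$. Substituting $x=B_k/s$, we obtain
\begin{equation}\label{H2}
H(t)+H(rt)\geq\int_{2/r^2}^1h_k\,dl\geq\frac12.
\end{equation}

Let $X_+$ and $X_-$ be the sets $\{t\in[r,r^3]:H(t)<1/4\}$ for the two choices of $h$. They are relatively open. Suppose that they cover $[r,r^3]$. By \eqref{H2}, no $t\in[r,r^2]$ lies in both, since $rt$ would then lie in neither. By connectedness, one of them contains all of $[r,r^2]$. This contradicts \eqref{H2} at $t=r$.

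So some $t$ lies in neither set. By \eqref{H1}, the coefficient of $u_1$ in $h_{k(t)}$ is at least $1/(8r)$ for both choices of $h$. Cancelling this common part gives $m(f_N)\leq m(f_{k(t)})\leq1-1/(8r)$.
\end{proof}

\begin{lemma}\label{iterate}
Let $(A,K,\del,\kappa)$ be admissible, and put
\[\eta=\frac{\del(1-7/K)}{\log(2A)}\in(0,1),\qquad\zeta=\kappa+\frac{4\del}{K}.\]
Then for all $n\geq0$, all $\al_1,\dots,\al_n>0$ and all $a\in(0,1]$,
\[m\bigl(\cL_{\al_n}\cdots\cL_{\al_1}(u_a-u_1)\bigr)\leq2e^{\zeta n}(a\al_1\cdots\al_n)^{-\eta}.\]
\end{lemma}

\begin{proof}
We first reduce to slopes in $[1,2]$. From \eqref{PF} we have
\[\cL_1=I,\qquad\cL_\al\cL_s=\cL_{\al s}\ \ (0<s\leq1),\qquad\cL_{2\al}=\cL_2\cL_\al.\]
Put $s_0=1$, $s_k=\min\{1,\al_ks_{k-1}\}$ and $\tilde\al_k=\max\{1,\al_ks_{k-1}\}$. The first two identities give $\cL_{\al_k}\cL_{s_{k-1}}=\cL_{s_k}\cL_{\tilde\al_k}$. Hence
\[\cL_{\al_n}\cdots\cL_{\al_1}=\cL_{s_n}\cL_{\tilde\al_n}\cdots\cL_{\tilde\al_1},\qquad B:=\tilde\al_1\cdots\tilde\al_n=\frac{\al_1\cdots\al_n}{s_n}\geq\al_1\cdots\al_n.\]
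We may omit $\cL_{s_n}$, which does not increase the mass. By the third identity, each $\tilde\al_k$ can be replaced by one slope in $[1,2)$ followed by some slopes equal to $2$. We obtain a sequence in $[1,2]$ with product $B$, in which at most $n$ terms differ from $2$. If $aB\leq1$ the claim is trivial, so assume $aB>1$.

Cut off the shortest initial segment with product at least $1/a$. Then repeatedly cut off the shortest block with product at least $A$, as long as this is possible. Let $J$ be the number of these blocks. Each has product less than $2A$. The initial segment has product less than $2/a$, and the remainder has product less than $A$. Therefore
\begin{equation}\label{J}
aB<(2A)^{J+1}.
\end{equation}
Let $N_0'$ and $N_j'$ count the slopes different from $2$ in the initial segment and in the $j$-th block, respectively. Define
\[v_1=N_0'+3,\qquad v_{j+1}=2(v_j/A+N_j'+2).\]
Call the $j$-th block \emph{good} if $v_j+N_j'+2\leq K$. Put $\mu_1=1$. Let $\mu_{j+1}=\mu_j\min\{1,1-\del+\kappa N_j'\}$ if the $j$-th block is good, and $\mu_{j+1}=\mu_j$ otherwise.

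After the initial segment and $j-1$ blocks, the image of $u_a-u_1$ has mass at most $\mu_j$ and height at most $v_j\mu_j$. For $j=1$ this follows from Lemma \ref{height}. In the induction step, the mass bound follows from admissibility, applied to the image divided by $\mu_j$. The height bound follows from Lemma \ref{height} and $\mu_{j+1}\geq\mu_j/2$.

Summing over $1\leq j\leq J$ and using $A\geq10$, we find $\sum v_j\leq\frac15\sum v_j+2n+4J$. Hence $\sum(v_j+N_j'+2)\leq4n+7J$, and at most $(4n+7J)/K$ blocks are not good. It follows that
\[-\log\mu_{J+1}\geq\del\Bigl(J-\frac{4n+7J}{K}\Bigr)-\kappa n\geq\eta\log(aB)-\del-\zeta n,\]
where we used \eqref{J}. Since $e^\del\leq2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm A}]
(1), (2) Since $\tau^n_{\sh^{-n}\om}(x)\leq\Pi_n(\om)$, the image of $R^n$ lies in $\{x\leq\Pi_n(\om)\}$. So every invariant probability measure is carried by $\{x\leq b(\om)\}$. This proves (1). In case (II) we have $R(\om,b(\om)y)=(\sh\om,b(\sh\om)y)$ for $0\leq y<1$. Thus $R$ becomes $\sh\times\mathrm{id}$ in the coordinates $(\om,y)$. By ergodicity, the invariant densities of this map are the densities which do not depend on $\om$. This proves (2).

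(4) Put $h_{N,\om}=\cL^N_{\sh^{-N}\om}u_1$ and $c_N(\om)=h_{N,\om}(1)$. As $h_{N,\om}$ is a non-increasing probability density, $0\leq c_N\leq1$. Iterating \eqref{split} gives
\begin{equation}\label{hN}
h_{N,\om}=\sum_{n=0}^N\frac{c_{N-n}(\sh^{-n}\om)}{\Pi_n(\om)}\,\1_{(0,\tau^n_{\sh^{-n}\om}(1)]}.
\end{equation}
Integrate this identity for $N$ and for $N-1$, and subtract. With $c_{-1}=0$, we find that the differences $c_N-c_{N-1}$ satisfy \eqref{rec}. Hence
\[c_N=e_0+\dots+e_N,\qquad|e_N|\leq1.\]

Let $N\geq1$, $\al=\be(\sh^{-N}\om)$, $a=T_\al(1)$ and $q=a/\al\leq1$. If $a=0$, then $\cL_\al u_1=u_1$ and $e_N(\om)=0$. Otherwise \eqref{key} gives $\cL_\al u_1-u_1=q(u_a-u_1)$, so
\[e_N(\om)=q\cdot\bigl(\cL^{N-1}_{\sh^{-(N-1)}\om}(u_a-u_1)\bigr)(1).\]
We have $a\Pi_{N-1}(\om)=q\Pi_N(\om)$ and $q^{1-\eta}\leq1$. For every admissible quadruple, Lemma \ref{iterate} therefore yields
\begin{equation}\label{ebound}
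|e_N(\om)|\leq2e^{\zeta N}\Pi_N(\om)^{-\eta}.
\end{equation}
The quadruple of Lemma \ref{block1} has $\zeta\leq3/r^3$ and $\eta\geq1/(64r\log r)$. This proves (4) when $\Pi_N(\om)\geq1$. Otherwise (4) follows from $|e_N|\leq1$.

(3) Fix $r\geq10$ so large that $\la/(64r\log r)>3/r^3$. By (4) and Lemma \ref{cases}, the series $\sum|e_N|$ and $\sum1/\Pi_n$ converge a.e. Thus $c_N\to c\in[0,1]$. By dominated convergence in \eqref{hN}, $h_{N,\om}$ converges uniformly to $\vp_\om=\vp(\om,\cdot)$. So $\vp_\om$ is a non-increasing probability density. Letting $N\to\infty$ in $\cL_{\be(\om)}h_{N,\om}=h_{N+1,\sh\om}$ shows that $\vp$ is the density of an acip.

We next prove uniqueness. By Lemmas \ref{cases} and \ref{iterate}, for a.e.\ $\om$ and every $a$, the norms $\|\cL_\om^n(u_a-u_1)\|_1$ tend to $0$ along a subsequence. Being non-increasing, they tend to $0$. By density, $\|\cL_\om^nf\|_1\to0$ for every $f\in L^1(l)$ with zero integral. Let $\mu,\mu'$ be acips with densities $\psi,\psi'$, and let $F$ be measurable with $|F|\leq1$. Integrating $F\circ R^n$ against $\mu-\mu'$, we get
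\[\Bigl|\int F\,d\mu-\int F\,d\mu'\Bigr|\leq\int_\Om\|\cL_\om^n(\psi_\om-\psi'_\om)\|_1\,d\mP\to0.\]
Hence $\mu=\mu'$.

By the first paragraph and monotonicity, $\vp_\om$ vanishes on $(b(\om),1]$. Choose $\ep>0$ with $\mP(\vp_\om(\ep)>0)>0$. For a.e.\ $\om$ there is $n$ with $\vp_{\sh^{-n}\om}(\ep)>0$ and $\Pi_n(\om)\geq1/\ep$. If $0<x\leq b(\om)$, then $x/\Pi_k(\om)\leq1$ for all $k$. Keeping only the terms $j=0$ in \eqref{PF}, we obtain
\[\vp_\om(x)\geq\Pi_n(\om)^{-1}\vp_{\sh^{-n}\om}(x/\Pi_n(\om))>0.\qedhere\]
\end{proof}

\begin{corollary}\label{noninv}
Let $\sh$ be ergodic but not necessarily invertible, with natural extension $\pi:(\bar\Om,\bar\mP)\to(\Om,\mP)$. Define the cases (I)--(III) and $\vp$ using $\be\circ\pi$. In case (I), $R$ has no acip. In case (II), $b$ is a function on $\Om$, and the acips are as in Theorem \ref{Thm A}(2). In case (III), $R$ has exactly one acip, and its density is $\E[\vp(\cdot,x)\mid\pi=\om]$.
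\end{corollary}

\begin{proof}
We have $\tau_\om^n(x)\leq\min_{k\leq n}\be^{(k)}_{\sh^{n-k}\om}$. So an acip $\mu$ satisfies $\mu(x>\ep)\leq\bar\mP(\min_{k\leq n}\Pi_k>\ep)$ for all $n$ and all $\ep>0$. This is impossible in case (I).

In case (II), $b=\inf_n\Pi_n=b/\operatorname{ess\,sup}b$, so $\operatorname{ess\,sup}b=1$. Hence $1/b=\sup_n\be^{(n)}$ is a function on $\Om$. The function $x/b(\om)$ does not increase under $R$, so it is a.e.\ invariant for any acip. It is therefore at most $\inf_n1/b(\sh^n\om)=1$, and the earlier change of coordinates applies.

In case (III), the acip of the extension projects to an acip with the stated density. The proof of uniqueness involves only forward compositions, so it applies unchanged.
\end{proof}

\begin{remark}
Suzuki's operator is $Sf(\om)=\sum_{n\geq1}\tau^n_{\sh^{-n}\om}(1)\Pi_n(\om)^{-1}f(\sh^{-n}\om)$. His series $\sum_k(-S)^k1$ consists of the terms of \eqref{eN}, grouped by $k$ instead of $N$. The regrouping is essential. For a constant slope $1+\ep$ one has $S1\geq(1-o(1))\log(1/\ep)$ as $\ep\to0$, so his series diverges for small $\ep$. On the other hand, whenever $\operatorname{ess\,inf}\be>1$, Theorem \ref{Thm A}(4) gives $\sum_N\|e_N\|_\infty<\infty$. The regrouped Neumann series $f\mapsto\sum_Ne_N\cdot(f\circ\sh^{-N})$ then converges in operator norm and inverts $I+S$ on $L^1(\mP)$.
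\end{remark}

\begin{remark}
Forward products cannot replace backward products in (III). Let $g\circ\sh^n$, $n\in\mathbb Z$, be i.i.d., non-negative and non-integrable, and let $\log\be=1+g\circ\sh-g$. Then $\be_\om^{(n)}\to\infty$. But $\log\Pi_n=n+g-g\circ\sh^{-n}$ is unbounded below by the Borel--Cantelli lemma, so there is no acip.
\end{remark}

\section{The optimal rate of convergence}
This section concerns the speed of convergence of the series for $c$. For an expanding system put
\[\rho=\operatorname*{ess\,inf}_{\om\in\Om}\ \liminf_{N\to\infty}\frac1N\log\frac1{|e_N(\om)|}.\]
For $t>0$ let $\Gamma(t)$ be the infimum of $\rho$ over all expanding systems with $\la\geq t$. Write $G=(1+\sqrt5)/2$.

\begin{theorem}\label{Thm B}
We have $\Gamma(t)>0$ for every $t>0$. Moreover:

(1) $\displaystyle\Gamma(t)=(1+o(1))\Bigl(\frac{2t}{\log(1/t)}\Bigr)^{3/2}$ as $t\to0$.

(2) $\Gamma(t)\geq t-\log G$ for all $t$, and $\Gamma(t)=t-\log G+o(1)$ as $t\to\infty$.
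\end{theorem}

Theorem \ref{Thm A}(4) already gives the lower bound in (1) up to a constant factor. To get the constant, we follow the cancellation inside a block more closely. For a block and $f\in\cS_0$, write $m_k=m(f_k)$.

\begin{lemma}\label{AB}
Let $0\leq k\leq k'\leq N$, $x=B_k/B_{k'}$ and $\si\in\{+,-\}$. Then
\begin{equation}\label{A}
xf_k^\si(x)\leq f_{k'}^\si(1)+m_k-m_{k'}.
\end{equation}
Furthermore,
\begin{equation}\label{B}
f_{k'}^\si\leq F+\sum_{k<i\leq k'}f_i^\si(1)F_i
\end{equation}
for some $F,F_i\in\cC$ which satisfy
\[\sup F\leq xv(f_k),\quad\int F\,dl\leq\int_0^xf_k^\si\,dl,\quad\int F_i\,dl\leq\frac{B_i}{B_{k'}},\quad\sum_i\int F_i\,dl\leq1+\log B_N.\]
\end{lemma}

\begin{proof}
By \eqref{cancel}, $f_i^\si=\cL_{\al_i}f_{i-1}^\si-g_i$ with $g_i\in\cC$ and $\int g_i\,dl=m_{i-1}-m_i$. Put $x_i=B_i/B_{k'}$. Since $x_ig_i(x_i)\leq\int g_i\,dl$, the term $j=0$ of \eqref{PF} gives
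\[x_if_i^\si(x_i)\geq x_{i-1}f_{i-1}^\si(x_{i-1})-(m_{i-1}-m_i).\]
Summing over $k<i\leq k'$ proves \eqref{A}.

By \eqref{split}, $\cK_{\al_i}f_{i-1}^\si+f_i^\si(1)u_1-f_i^\si=g_i-g_i(1)u_1\in\cC$. Iterating, we get \eqref{B} with
\[F=\cK_{\al_{k'}}\cdots\cK_{\al_{k+1}}f_k^\si,\qquad F_i=\cK_{\al_{k'}}\cdots\cK_{\al_{i+1}}u_1.\]
The operator defining $F$ sends $\1_{(0,a]}$ to $x\1_{(0,a']}$, where $xa'\leq\min\{x,a\}$. This gives the bounds on $F$, and in the same way the bound on each $\int F_i\,dl$. Finally $\int F_{k'}\,dl=1$, while for $i<k'$ we have $\int F_i\,dl\leq T_{\al_{i+1}}(1)/\al_{i+1}\leq\log\al_{i+1}$.
\end{proof}

\begin{lemma}\label{block2}
Let $M\geq9$ be an integer. For all sufficiently large $r$, the quadruple
\[\Bigl(r^M,\ M^2r^2,\ \frac{3(M-8)}{2r},\ \frac1{2r^3}\Bigr)\]
is admissible.
\end{lemma}

\begin{proof}
Assume \eqref{hyp}. Below, $o(1)$ refers to $r\to\infty$ with $M$ fixed, uniformly in the block and in $f$. By Lemma \ref{height}, $v(f_k)\leq M^2r^2$ for all $k$. We may assume $m_N\geq1-2M/r$, since otherwise there is nothing to prove. Then $m_k=1-o(1)$ and $m_k-m_{k'}\leq2M/r$ for all $k,k'$. Put $t_k=\log B_k/\log r$. These numbers increase from $0$ to $M+o(1)$ in steps of size $o(1)$.

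\emph{Step 1: the two signs alternate regularly.}
Call $i\in\{1,\dots,N\}$ \emph{$\si$-active} if $f_i^\si(1)\geq(\log r)^{-2}$. An index is active for at most one sign. In \eqref{B}, the terms whose indices are not $\si$-active have total integral at most $(1+\log B_N)/(\log r)^2=o(1)$. We use this at every application of \eqref{B}. For $k\leq k'$ we have the following two facts.

\begin{itemize}
\item[(a)] If $k$ is $\si$-active and $f_{k'}^\si(1)=0$, then $t_{k'}-t_k\geq1-o(1)$. Indeed, \eqref{A} gives $x(\log r)^{-2}\leq2M/r$.
\item[(b)] If $(k,k']$ contains no $\si$-active index, then $t_{k'}-t_k\leq2+o(1)$. Indeed, integrating \eqref{B} gives $1-o(1)\leq xM^2r^2$.
\end{itemize}

List the active indices in increasing order, and divide the list into maximal runs $I_1,\dots,I_J$ of constant sign. By (b), $J\geq2$. Let $s_j$ and $s_j'$ be the values of $t_i$ at the first and last index of $I_j$. Facts (a) and (b) give
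\begin{equation}\label{spacing}
s_{j+1}-s_j'\geq1-o(1),\qquad s_{j+1}-s_{j-1}'\leq2+o(1).
\end{equation}
Hence $s_j'-s_j=o(1)$ and $s_{j+1}-s_j=1+o(1)$ for $2\leq j\leq J-1$. By (b) again, $s_2\leq2+o(1)$ and $s_J\geq s_{J-1}'\geq M-2-o(1)$. So $J\geq M-2$ for large $r$.

For $3\leq j\leq J-1$ let $k_j=\min I_j-1$, and let $k_j^*$ be the first index $i$ with $t_i\geq s_j+1/2$. Then $I_j\subset(k_j,k_j^*]$ and $k_j^*<\min I_{j+1}$. From now on $\si$ denotes the sign of $I_j$. Put
\[y_j=B_{k_j}/B_{k_j^*}=r^{-1/2+o(1)},\qquad W_j=B_{k_j^*}f^\si_{k_j^*}(1).\]

\emph{Step 2: the size of $W_j$.}
Apply \eqref{B} with $k=\max I_{j-2}$ and $k'=k_j$. There is no $\si$-active index in $(k,k']$, and $x\leq r^{-2+o(1)}$ by \eqref{spacing}. Thus $\sup F\leq r^{o(1)}$, and
\begin{equation}\label{small}
\int_0^{y_j}f_{k_j}^\si\,dl=o(1).
\end{equation}
By monotonicity, $f_{k_j}^\si(y_j)\geq\int_{y_j}^1f_{k_j}^\si\,dl\geq1-o(1)$. Since $2M/r=o(y_j)$, inequality \eqref{A} from $k_j$ to $k_j^*$ gives $f^\si_{k_j^*}(1)\geq(1-o(1))y_j$. In particular $2M/r=o(f^\si_{k_j^*}(1))$. Using also \eqref{A} from $i\in I_j$ to $k_j^*$, we obtain
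\begin{equation}\label{W}
W_j\geq(1-o(1))B_{k_j},\qquad B_if_i^\si(1)\leq(1+o(1))W_j\quad(i\in I_j).
\end{equation}

\emph{Step 3: the length of a run.}
Let $3\leq j\leq J-3$, and integrate \eqref{B} with $k=k_j$ and $k'=k_{j+2}$. As $x\leq y_j$, \eqref{small} gives $\int F\,dl=o(1)$. The $\si$-active indices in $(k,k']$ are those of $I_j$. By \eqref{W}, each contributes at most $(1+o(1))W_j/B_{k_{j+2}}$. Hence
\begin{equation}\label{cost}
\#I_j\geq(1-o(1))B_{k_{j+2}}/W_j.
\end{equation}

\emph{Step 4: the mass lost at a change of sign.}
Let $3\leq j\leq J-2$ and $L_j=m_{k_j^*}-m_{k_{j+1}^*}$. Inequality \eqref{A} from $k_j^*$ to $k_{j+1}$ gives
\[W_j/B_{k_{j+1}}\leq f^\si_{k_{j+1}}(1)+m_{k_j^*}-m_{k_{j+1}}.\]
For $k_{j+1}<i\leq k_{j+1}^*$, fact (a) applied to $\min I_{j+1}$ shows that $f_i^{-\si}(1)>0$, and so $f_i^\si(1)=0$. Integrating \eqref{B} with $k=k_{j+1}$ and $k'=k_{j+1}^*$, we get
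\[m_{k_{j+1}^*}\leq\int_0^{y_{j+1}}f^\si_{k_{j+1}}\,dl\leq m_{k_{j+1}}-(1-y_{j+1})f^\si_{k_{j+1}}(1).\]
The last two displays imply
\begin{equation}\label{loss}
L_j\geq(1-o(1))W_j/B_{k_{j+1}}.
\end{equation}

\emph{Step 5: conclusion.}
Let $3\leq j\leq M-5$. Multiply \eqref{cost} by \eqref{loss} for $j$ and for $j+1$, and use \eqref{W}. This gives
\[L_jL_{j+1}\,\#I_j\geq(1-o(1))W_{j+1}/B_{k_{j+1}}\geq1-o(1).\]
By the inequality of arithmetic and geometric means,
\[rL_j+rL_{j+1}+\#I_j/r^2\geq3-o(1).\]
Summing over these $M-7$ values of $j$, we obtain $2r(1-m_N)+N/r^2\geq3(M-7)-o(1)$. Since $N-N'\leq\log_2B_N=o(r^2)$, it follows that $2r(1-m_N)+N'/r^2\geq3(M-8)$ for large $r$. This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm B}]
By \eqref{ebound} and Lemma \ref{cases}, every admissible quadruple gives $\Gamma(t)\geq\eta t-\zeta$. Lemma \ref{block1} with large $r$ shows that $\Gamma(t)>0$.

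(1) For small $t$ define $r\geq10$ by $t=r^{-2}\log r$. Then $r^{-2}\sim2t/\log(1/t)$ as $t\to0$. The quadruple of Lemma \ref{block2} has
\[\eta=(1-o(1))\frac{3(M-8)}{2Mr\log r},\qquad\zeta\leq\Bigl(\frac12+\frac6M\Bigr)\frac1{r^3}.\]
Hence $r^3\Gamma(t)\geq1-18/M-o(1)$. Since $M$ is arbitrary, the lower bound follows.

For the upper bound let $r\geq2$ be an integer and $P=r^2-r$. Let $\sh$ be the rotation by $1$ on $\mathbb Z/P\mathbb Z$, with slopes
\[(\be(0),\dots,\be(P-1))=\Bigl(\frac{r^2}{r^2-1},\ \frac{r^2-1}{r^2-2},\ \dots,\ \frac{r+1}{r}\Bigr).\]
Their product is $r$, so the Lyapunov exponent is $\la_r=P^{-1}\log r$. For $\al=j/(j-1)$ with $j\geq3$, \eqref{key} gives
\[\cL_\al u_1=\frac{j-1}{j}u_1+\frac1ju_{1/(j-1)},\qquad\cL_\al u_{1/j}=u_{1/(j-1)}.\]
Also $\cL_\al u_a=u_{\al a}$ whenever $\al a\leq1$. Over one period starting at $\om=0$, we therefore have
\[\cL_0^Pu_1=\frac1ru_1+\Bigl(1-\frac1r\Bigr)u_{1/r},\qquad\cL_0^Pu_{1/r}=u_1.\]
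So the partial sums $c_N=e_0+\dots+e_N$ satisfy $c_{(n+1)P}(0)=1-(1-1/r)c_{nP}(0)$, with $c_0(0)=1$. Hence $c_{nP}(0)-c(0)$ is a non-zero multiple of $(-1+1/r)^n$. It follows that
\[\rho\leq-P^{-1}\log(1-1/r)\sim r^{-3}.\]
Given a small $t$, take the largest $r$ with $\la_r\geq t$. Then $t\sim r^{-2}\log r$, which gives the upper bound.

(2) Fix $\om$ and $N$, and put $w_k=(\Pi_ke_k)(\sh^{k-N}\om)$ for $0\leq k\leq N$. By \eqref{rec}, $w_0=1$ and $w_k=-\sum_{i<k}a_{ki}w_i$ with $a_{ki}\in[0,1]$. Let $U_k$ and $V_k$ be the sums of the positive parts and of the negative parts of $w_0,\dots,w_k$. Then $-U_{k-1}\leq w_k\leq V_{k-1}$, and at most one of the two sums changes at each step. So
\[\max\{U_k,V_k\}\leq U_{k-1}+V_{k-1},\qquad\min\{U_k,V_k\}\leq\max\{U_{k-1},V_{k-1}\}.\]
As $G^2=G+1$, the quantity $G\max\{U_k,V_k\}+\min\{U_k,V_k\}$ grows by a factor of at most $G$ at each step. It starts at $G$, so $|w_N|\leq G^N$. Thus $|e_N|\leq G^N/\Pi_N$ and $\Gamma(t)\geq t-\log G$.

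For the upper bound let $d=\lceil e^t\rceil\geq2$. By the intermediate value theorem there is $\be\in(d,d+1)$ with
\[p:=\be-d=\frac{(d-1)\be}{\be^2-1}.\]
Consider the system with this constant slope. Its Lyapunov exponent is $\log\be\in[t,t+o(1)]$. Since $\be p=d-1+p/\be$, the orbit $T_\be^n(1)$, $n\geq1$, alternates between $p$ and $p/\be$. By \eqref{rec},
\[\sum_{N\geq0}\be^Ne_Nz^N=\Bigl(\sum_{n\geq0}T_\be^n(1)z^n\Bigr)^{-1}=\frac{1-z^2}{1+pz-(1-p/\be)z^2}.\]
As $t\to\infty$ we have $p\to1$, so this function has a pole tending to $-1/G$. Hence $\rho\leq\log\be-\log G+o(1)$.
\end{proof}

\section{Invariant densities and linear response for i.i.d. cases}
Now let $\sh$ be the shift on a one-sided product space, and let $\be$ depend only on the first coordinate. We assume $\mP(\be>1)>0$, since otherwise all maps are linear on $[0,1)$. The averaged operator and Suzuki's function are
\[\cL f=\E[\cL_{\be(\om)}f],\qquad\phi(x)=\sum_{n=0}^\infty\E\biggl[\frac{\1_{(0,\tau_\om^n(1)]}(x)}{\be_\om^{(n)}}\biggr].\]
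We use the following classical fact \cite[Section XII.2]{Fe}. A random walk whose steps are not a.s.\ zero either tends to $+\infty$ a.s., or tends to $-\infty$ a.s., or is a.s.\ unbounded in both directions.

\begin{theorem}\label{Thm C}
The function $\phi$ is finite on $(0,1]$, and the following hold.

(1) $\cL\phi=\phi$ if and only if $\sup_n\be_\om^{(n)}=\infty$ a.s.

(2) The existence of an acip, the condition $\be_\om^{(n)}\to\infty$ a.s., and the condition $\phi\in L^1(l)$ are equivalent. When they hold, the unique acip has density $\phi(x)/\|\phi\|_1$.

(3) $\phi$ is bounded if and only if $\E[1/\be]<1$.
\end{theorem}

\begin{proof}
The numbers $q_n=\tau_\om^n(1)/\be_\om^{(n)}$ decrease from $q_0=1$ to a limit $q_\infty$. By \eqref{key} and independence, $\cL$ maps the $n$-th term of $\phi$ to the next term plus the constant $\E[q_n-q_{n+1}]$. Summing, we get
\[\cL\phi=\phi-\E[q_\infty]\]
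pointwise, with values in $[0,\infty]$. Choose $\gamma>1$ with $\mP(\be>\gamma)>0$. Since $\phi$ is non-increasing,
\[1=\phi(1)\geq\cL^n\phi(1)\geq\bigl(\E[\be^{-1};\be>\gamma]\bigr)^n\phi(\gamma^{-n}).\]
So $\phi$ is finite.

(1) If $\sup_n\be_\om^{(n)}=\infty$ a.s., then $q_\infty=0$ a.s. Otherwise $\be_\om^{(n)}\to0$ a.s. Considering the last time at which this sequence attains its maximum, we see that with positive probability $\be_\om^{(n)}<1$ for all $n\geq1$. On that event $q_\infty=1$.

(2) On the two-sided shift, $(\Pi_n)_n$ has the same law as $(\be_\om^{(n)})_n$. So we are in case (III) if $\be_\om^{(n)}\to\infty$ a.s., and in case (I) otherwise. In case (III), $\vp$ depends only on the past coordinates. Moreover, $c(\sh^{-n}\om)$ is independent of the $n$ coordinates which determine $\Pi_n(\om)$ and $\tau^n_{\sh^{-n}\om}(1)$. By Corollary \ref{noninv}, the density of the acip is $\E[c]\,\phi$. In particular $\phi\in L^1(l)$. Conversely, if $\|\phi\|_1=\sum_n\E[q_n]$ is finite, then $\E[q_\infty]=0$, and $\phi/\|\phi\|_1$ defines an acip.

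(3) If $\E[1/\be]<1$, then $\phi\leq\sum_n(\E[1/\be])^n<\infty$. For the converse, keep the terms $j=0,1$ of \eqref{PF} in $\phi\geq\cL\phi$, use $\phi\geq1$, and let $x\searrow0$. This gives
\[\phi(0+)\geq\E[1/\be]\,\phi(0+)+\E[\be^{-1};\be>1].\]
If $\phi(0+)$ is finite, this forces $\E[1/\be]<1$.
\end{proof}

\begin{remark}
If $\E[\log\be]=0$, then $\phi$ is the density of an infinite, $\sigma$-finite stationary measure. See \cite{In-To} for existence results on such measures for random convex maps. As an example, choose the slopes $2$ and $1/2$ with probabilities $p$ and $1-p$. The hypothesis of \cite{Su} reads $p>2/3$, whereas $\phi$ is integrable for $p>1/2$ and invariant for $p\geq1/2$.
\end{remark}

\begin{corollary}\label{response}
Let the slopes $\be_1,\dots,\be_d$ be chosen with positive probabilities $p_1,\dots,p_d$. On the whole set $\{p:\sum_ip_i\log\be_i>0\}$, the maps $p\mapsto\phi$ and $p\mapsto\phi/\|\phi\|_1$ are real analytic with values in $L^1(l)$. The series for $\phi$ may be differentiated term by term.
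\end{corollary}

\begin{proof}
Given such a $p$, there is $s\in(0,1]$ with $\sum_ip_i\be_i^{-s}<1$. We have $q_n\leq\min\{1,1/\be_\om^{(n)}\}\leq(\be_\om^{(n)})^{-s}$. The $n$-th term of $\phi$ is a polynomial in $p$ with values in $L^1(l)$, and its norm at $z\in\mathbb C^d$ is therefore at most $(\sum_i|z_i|\be_i^{-s})^n$. So the series converges uniformly on a complex neighbourhood of $p$. Since $\int\phi\,dl\geq1$ at $p$, the quotient is analytic as well.
\end{proof}

\end{document}
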